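# Coming down from infinity for stochastic mean curvature flow of graphs, and decay rates in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat, Gess, Lions and Souganidis proved that a periodic graph in the plane, moving by curvature plus a Brownian normal velocity, flattens in a time at most logarithmic in its initial oscillation. They asked for an extension to higher dimensions and several noises. We show that in their setting the flattening time is bounded independently of the initial datum, and we find the exact time at which a datum-independent bound first appears. The uniform bound holds for graphs over $\mathbb T^d$ whenever the noise intensity satisfies $\sigma^2>2(d-1)$. For every dimension, every intensity and any number of noises, we prove the logarithmic bound with exponential tails. We also obtain decay rates for general fully nonlinear equations with homogeneous noise.

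## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with diameter $\ell=\sqrt d/2$. Write
$$\langle p\rangle=\sqrt{1+|p|^2},\qquad a(p)=I-\frac{p\otimes p}{\langle p\rangle^2},\qquad \operatorname{osc}f=\max f-\min f .$$
The stochastic mean curvature flow of a periodic graph, with intensity $\sigma>0$, is
$$du=\operatorname{tr}\big(a(Du)D^2u\big)\,dt+\sigma\langle Du\rangle\circ dB,\qquad u(0)=u_0\in C(\mathbb T^d).\tag{1}$$
It is a special case of
$$du=F(Du,D^2u)\,dt+\sum_{i=1}^mH_i(Du)\circ dB^i .\tag{2}$$
Throughout, $B$ is a standard Brownian motion, $F$ is continuous and nondecreasing in the matrix variable, and each $H_i$ is a difference of convex functions. Solutions are pathwise viscosity solutions. The flattening time is
$$\tau(u_0,B)=\inf\{t\ge0:\operatorname{osc}u(t)\le2\}.$$

### 1.1 Known results

Without noise, $\tau$ can be of order $\operatorname{osc}u_0$; see [CM] and [GGLS, §4.3]. With noise, the best results I know are those of Gassiat, Gess, Lions and Souganidis [GGLS].

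* **Mean curvature flow with $d=1$, $\sigma=1$** (their Theorem 1.4 and §4.3). Almost surely,
$$\tau(u_0,B)\le c\log(1+\operatorname{osc}u_0)+C(B),\tag{3}$$
and $\|u_x(t)\|_\infty\le C(B)\operatorname{osc}(u_0)e^{-ct}$ for $t\ge\tau+\rho(B)$, where $\rho(B)$ is a finite random delay.
* **General equations with $d=m=1$** (their Theorem 1.3). Suppose the drift has the form $\partial_xf(u_x)$. Suppose also that the Hamiltonian is $G_1-G_2$ with $G_1,G_2$ convex, dominates a positive multiple of $G_1$, and grows at least like $|p|^q$. Then, up to an additive constant, $\|u_x(t)\|_{L^q}$ decays exponentially if $q=1$ and like $t^{-1/(2(q-1))}$ if $q>1$.
* **Any dimension** (their Theorem 1.1). Under a condition that covers (1), solutions become spatially constant. No rate is given.

In their Section 5 they pose the extension of the accelerated decay to higher dimensions and several noises as an open problem.

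Earlier convergence results for (1) are due to Es-Sarhir and von Renesse [ER] for $d=1$, and to Dabrock, Hofmanová and Röger [DHR] for all $d$ and Lipschitz data. The coercivity estimate of [DHR] degenerates as the Lipschitz constant grows. Multidimensional estimates are known for $F=0$ with a convex Hamiltonian [LS2], and for the Hamiltonian $|p|^2/2$ when $F$ propagates semiconcavity [GG]. Neither case includes (1). The recent paper [WZ] proves existence of solutions for a different, thermal, noise.

### 1.2 New results

The first theorem removes the initial datum from (3).

**Theorem 1.** *Consider (1) with $\sigma^2>2(d-1)$; for $d=1$ this allows every $\sigma>0$. There is a random time $T_*$, independent of the choice of $u_0$, with*
$$\mathbb P(T_*>t)\le Ce^{-ct},$$
*where $c,C>0$ depend only on $d$ and $\sigma$, such that the following holds almost surely. Simultaneously for all $u_0\in C(\mathbb T^d)$,*
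$$\tau(u_0,B)\le T_*\qquad\text{and}\qquad\|Du(t)\|_\infty\le e^{-4\pi^2(t-T_*)}\quad\text{for all }t\ge T_* .$$

The exponent $4\pi^2$ is the spectral gap of the heat equation on $\mathbb T^d$.

**Theorem 2.** *Consider (1) with $d=1$, and let*
$$\Theta=\inf\Big\{t\ge0:\ \max_{[0,t]}\sigma B-\min_{[0,t]}\sigma B=\tfrac12\Big\}.$$
*Almost surely,*
$$\sup_{u_0}\operatorname{osc}u(t)=\infty\ \text{ for all }t<\Theta,\qquad\sup_{u_0}\|u_x(t)\|_\infty<\infty\ \text{ for all }t>\Theta .$$

In particular $T_*\ge\Theta$ when $d=1$. Since $\mathbb P(\Theta>t)\ge\mathbb P(\max_{[0,t]}|\sigma B|<1/4)$, the tail of $T_*$ cannot be lighter than exponential.

The next two theorems hold in every dimension. They use one growth condition.

**(G)** There are a unit vector $\nu\in\mathbb R^m$ and constants $q\ge1$, $\alpha>0$, $\beta\ge0$ such that
$$H(p):=\sum_i\nu_i\big(H_i(p)-H_i(0)\big)\ge\alpha|p|^q-\beta\qquad\text{for all }p\in\mathbb R^d.$$

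**Theorem 3.** *Consider (2) with $F(p,X)=\operatorname{tr}(a(p)X)$ and any $d,m\ge1$. Assume (G) with $q=1$. There are $c,C>0$, depending only on $d,\alpha,\beta$, such that for all $u_0\in C(\mathbb T^d)$ and $t\ge0$,*
$$\mathbb P(\tau>t)\le C\operatorname{osc}(u_0)\,e^{-ct}.$$
*If $H_1(p)=\sigma\langle p\rangle$ with $\sigma>0$, then for arbitrary $H_2,\dots,H_m$,*
$$\mathbb P(\tau>t)\le\operatorname{osc}(u_0)\,2^{-\sigma^2t/d^2}.\tag{4}$$
*In both cases, for all $t\ge\tau+3$,*
$$\|Du(t)\|_\infty\le\sqrt d\,\min(2,\operatorname{osc}u_0)\,e^{-4\pi^2(t-\tau-6)}.\tag{5}$$

By (4),
$$\tau\le\frac{d^2}{\sigma^2}\big(\log_2(1+\operatorname{osc}u_0)+Z\big),\qquad\mathbb P(Z>z)\le2^{-z}.$$
This is the extension to higher dimensions and several noises asked for in [GGLS].

**Theorem 4.** *Consider (2) with any $F$ and any $d,m\ge1$. Assume (G). There are $c,C>0$, depending only on $d$ and $q$, such that with*
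$$\Lambda(t)=(\beta/\alpha)^{1/q}+\begin{cases}e^{-c\alpha^2t}\operatorname{osc}u_0,&q=1,\\(\alpha^2t)^{-\frac1{2(q-1)}},&q>1,\end{cases}$$
*we have, for $t>0$,*
$$\mathbb E\operatorname{osc}u(t)\le C\Lambda(t),\qquad\big(\mathbb E\|Du(t)\|_{L^q}^q\big)^{1/q}\le C\Lambda(t).$$
*When $q=1$, the second bound is asserted for $t\ge\alpha^{-2}$, and $\|Du\|_{L^1}$ denotes total variation.*

These are the rates of [GGLS, Theorem 1.3]. They now hold in every dimension, for fully nonlinear drifts and several noises, and without the domination hypothesis.

**Limitations.** The tail bound for $Z$ is uniform in $u_0$, but $Z$ itself may depend on $u_0$. Likewise, Theorem 4 is an estimate in mean, whereas its one-dimensional predecessor is pathwise. I do not know whether Theorem 1 holds when $\sigma^2\le2(d-1)$.

**Methods and credit.** Theorems 1 and 2 rest on a barrier of grim reaper type. It starts with zero width at an exceptional time of the path and grows until it covers the torus. Its width is governed by a time-reversed Bessel process. Bessel processes and a critical noise intensity appear in [GG] for a different quantity, the semiconcavity constant. Theorems 3 and 4 combine the comparison principle with a Cameron–Martin shift. To pass from oscillation bounds to gradient bounds we use the two-point method of Kruzhkov and of Andrews and Clutterbuck [AC].

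## 2. Pathwise solutions

We use the following facts from the Lions–Souganidis theory [LS1], [S], in the form used in [GGLS, §2].

When $B$ is replaced by a $C^1$ path $\xi$, equation (2) satisfies the comparison principle for viscosity sub- and supersolutions, and it has a unique solution $u^\xi$. For each $u_0\in C(\mathbb T^d)$, the map $\xi\mapsto u^\xi$ extends to a continuous map
$$C([0,T];\mathbb R^m)\to C(\mathbb T^d\times[0,T]).$$
The pathwise solution is $u^B$. It can be restarted at any time, and its subsequent evolution depends only on the subsequent increments of the path.

The solution map preserves order and commutes with translations and with addition of constants. Hence it is a contraction in the sup norm. It also does not increase the oscillation or the spatial modulus of continuity.

## 3. From oscillation to gradient

In this section $F(p,X)=\operatorname{tr}(a(p)X)$. The Hamiltonians and the continuous driving path are arbitrary.

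**Proposition 5.** *If $\operatorname{osc}u_0\le M$, then for $j=1,\dots,d$,*
$$\|\partial_ju(t)\|_\infty\le Mt^{-1/2}e^{1+2M^2/t}\qquad(t>0),\tag{6}$$
$$\|\partial_ju(t)\|_\infty\le Me^{-4\pi^2(t-2M-2)}\qquad(t\ge M+1).\tag{7}$$

For smooth solutions, estimates of type (6) are in [AC]. We use a one-directional version of their argument, which gives the exponent $4\pi^2$ in every dimension. We may assume $M>0$.

**Lemma 6.** *Let $\mathbf e\in\{\pm e_1,\dots,\pm e_d\}$. Let $\phi\ge0$ be smooth on $[0,1]\times[t_0,t_1]$ and satisfy*
$$\phi_t\ge\frac{4\phi_{ss}}{1+\phi_s^2}\quad\text{wherever }\phi\le M.\tag{8}$$
*Set*
$$\delta(t)=\max_{x\in\mathbb T^d,\ s\in[0,1]}\big(u(x+s\mathbf e,t)-u(x,t)-\phi(s,t)\big)_+ .$$
*Then $\delta(t_1)\le\delta(t_0)$.*

*Proof.* We may assume that $\mathbf e=e_1$ and, by approximation, that the path is $C^1$. Suppose $\delta(t_1)>\delta(t_0)$. Write $y-x=(s,z)\in[0,1]\times\mathbb R^{d-1}$ and maximize
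$$u(y,t)-u(x,t)-\phi(s,t)-\frac{|z|^2}{\varepsilon}-\frac\eta{t_1-t},\qquad t_0\le t<t_1 .$$
The maximum is attained, by periodicity. For a small fixed $\eta>0$, it exceeds $\delta(t_0)$ by an amount bounded below independently of $\varepsilon$.

At a maximum point, $z\to0$ as $\varepsilon\to0$. The value there would be at most $\delta(t_0)+o(1)$ if $t=t_0$, and at most $o(1)$ if $s\in\{0,1\}$. So for small $\varepsilon$ we have $t>t_0$ and $0<s<1$. Also $\phi(s,t)<M$, since the maximum is positive.

Put $p=(\phi_s,2z/\varepsilon)$ and $Q=\operatorname{diag}(\phi_{ss},2/\varepsilon,\dots,2/\varepsilon)$. For each $\gamma>0$, the parabolic theorem on sums [CIL, Theorem 8.3] and the equation give symmetric matrices $X,Y$ such that
$$Xv\cdot v-Yw\cdot w\le(Q+2\gamma Q^2)(v-w)\cdot(v-w)\qquad\text{for all }v,w\in\mathbb R^d,\tag{9}$$
$$\phi_t+\frac\eta{(t_1-t)^2}\le\operatorname{tr}\big(a(p)(X-Y)\big).$$
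The Hamiltonian terms cancel because both jets have gradient $p$.

Since $a(p)^{-1}=I+p\otimes p$, the vector $v_1=e_1/\sqrt{1+\phi_s^2}$ has unit length for the inner product defined by $a(p)^{-1}$. Complete it to an orthonormal basis $v_1,\dots,v_d$ for that inner product. Then $a(p)=\sum_jv_j\otimes v_j$. Apply (9) to $(v_1,-v_1)$, and to $(v_j,v_j)$ for $j\ge2$. Summing,
$$\operatorname{tr}\big(a(p)(X-Y)\big)\le\frac{4(\phi_{ss}+2\gamma\phi_{ss}^2)}{1+\phi_s^2}.$$
Letting $\gamma\to0$ contradicts (8). ∎

*Proof of Proposition 5.* Set
$$\vartheta=\frac{M^2}t,\qquad b=\frac{1+\vartheta}M,\qquad\mu=\sqrt t\,e^{-1-2\vartheta},\qquad\psi(y,t)=\mu\sinh(by).$$
Let $\phi(\cdot,t)$ be the inverse function of $\psi(\cdot,t)$. By implicit differentiation, (8) follows if $\psi_t\le4\psi_{yy}/(1+\psi_y^2)$ for $0\le y\le M$.

We have $\dot b<0$ and $b^2=(1+\vartheta)^2/(\vartheta t)$. So for $0\le y\le M$,
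$$\psi_t\le\frac{\frac12+2\vartheta}t\,\psi,\qquad\psi_y^2\le\frac{(1+\vartheta)^2e^{-2\vartheta}}\vartheta\le\frac1\vartheta,\qquad\frac{4\psi_{yy}}{1+\psi_y^2}\ge\frac{4(1+\vartheta)}t\,\psi .$$
Thus (8) holds.

Moreover $\psi(M,t)\le\sqrt t$, so $\phi(s,t)\ge M$ for $s\ge\sqrt t$. By uniform continuity of $u$, this gives $\delta(t)\to0$ as $t\downarrow0$. Lemma 6 now shows that $\delta\equiv0$. Since $\phi(s,t)\le s/(b\mu)$, we obtain (6).

For (7), take
$$\phi(s,t)=\frac1\pi\operatorname{arsinh}\big(\gamma(t)\sin\pi s\big),\qquad\gamma(t)=Me^{-4\pi^2(t-2M-2)} .$$
This is the classical "hairclip" solution. Both sides of (8) equal $-4\pi\gamma\sin(\pi s)/\sqrt{1+\gamma^2\sin^2\pi s}$.

At $t_0=M+1$, let $y=(u(x+s\mathbf e,t_0)-u(x,t_0))_+$. Then $y\le M$. By (6) and periodicity,
$$y\le Me^{1+2M}\min(s,1-s)\le\tfrac12Me^{1+2M}\sin\pi s .$$
Therefore
$$\sinh\pi y\le\pi ye^{\pi M}\le Me^{4\pi^2(M+1)}\sin\pi s=\gamma(t_0)\sin\pi s,$$
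which says that $\delta(t_0)=0$. Lemma 6 and the bound $\phi(s,t)\le\gamma(t)s$ give (7). ∎

## 4. Coming down from infinity

In this section $u$ solves
$$du=\operatorname{tr}\big(a(Du)D^2u\big)\,dt+\langle Du\rangle\circ d\xi\tag{10}$$
for a continuous real path $\xi$. Equation (1) is the case $\xi=\sigma B$. Note that $-u$ solves (10) with path $-\xi$.

### 4.1 The barrier

**Lemma 7.** *Let $r\in C([t_0,t_1])$ and $A\in C^1([t_0,t_1])$ be positive, with $\dot A\ge0$. Put $\rho=r+\frac\pi2A$, and suppose that*
$$\xi(t)-\rho(t)-(d-1)\int_{t_0}^t\frac{d\theta}{r(\theta)}\quad\text{is constant on }[t_0,t_1].\tag{11}$$
*Then, whenever $|x-x_0|\le r(t_1)$,*
$$u(x,t_1)\ge\min_{|y-x_0|\le\rho(t_0)}u(y,t_0)-r(t_0)-\int_{t_0}^{t_1}\frac{d\theta}{A(\theta)} .$$

*Proof.* Take $x_0=0$. Approximate $r$ uniformly by positive smooth functions with the same endpoint values, and define paths by (11). These paths are $C^1$ and converge uniformly to $\xi$. So we may assume that $r$ and $\xi$ are $C^1$.

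Define
$$\Phi(p)=\int_0^{|p|}\arctan s\,ds=|p|\arctan|p|-\log\langle p\rangle,$$
$$g(p,t)=r(t)\langle p\rangle+A(t)\Phi(p)-\int_{t_0}^t\frac{d\theta}{A(\theta)},\qquad w(x,t)=\inf_{p\in\mathbb R^d}\{p\cdot x+g(p,t)\}.$$

*Step 1: regularity of $w$.* The function $g$ is smooth in $p$. The eigenvalues of $D_p^2g$ are
$$\frac r{\langle p\rangle^3}+\frac A{\langle p\rangle^2}\ \text{ along }p,\qquad\frac r{\langle p\rangle}+A\,\frac{\arctan|p|}{|p|}\ \text{ on }p^\perp,\tag{12}$$
extended by continuity to $p=0$. Hence $D_pg(\cdot,t)$ is a diffeomorphism of $\mathbb R^d$ onto the open ball of radius $\rho(t)$.

For $|x|<\rho(t)$, the infimum is attained at the unique $p$ with $D_pg=-x$. By the implicit function theorem, $w$ is $C^{2,1}$ in this region, and
$$Dw=p,\qquad D^2w=-(D_p^2g)^{-1},\qquad w_t=g_t .$$
For $|x|\ge\rho(t)$ we have $w=-\infty$, because $g\le\rho|p|+r-A\log\langle p\rangle$. As an infimum of continuous functions, $w$ is upper semicontinuous.

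*Step 2: $w$ is a subsolution.* The matrix $a(p)$ has eigenvalue $\langle p\rangle^{-2}$ along $p$ and eigenvalue $1$ on $p^\perp$. By (12),
$$\operatorname{tr}\big(a(Dw)D^2w\big)\ge-\frac1A-\frac{(d-1)\langle p\rangle}r .$$
Using $\Phi\le\frac\pi2\langle p\rangle$, $\dot A\ge0$ and (11), we get
$$w_t\le\dot\rho\,\langle p\rangle-\frac1A=\dot\xi\,\langle p\rangle-\frac{(d-1)\langle p\rangle}r-\frac1A\le\operatorname{tr}\big(a(Dw)D^2w\big)+\dot\xi\,\langle Dw\rangle .$$

*Step 3: comparison.* For $\eta>0$, the function $w-u-\eta/(t_1-t)$ attains its maximum over $\mathbb R^d\times[t_0,t_1)$ at a point with $|x|<\rho(t)$. This point has $t=t_0$, since otherwise Step 2 would contradict the supersolution property of $u$.

Let $\eta\to0$ and use $w(\cdot,t_0)\le g(0,t_0)=r(t_0)$. This gives
$$w-u\le r(t_0)-\min_{|y|\le\rho(t_0)}u(y,t_0)$$
for $t<t_1$, and by continuity also for $t=t_1$ and $|x|<\rho(t_1)$. Finally, $\Phi\ge0$ implies $w(x,t_1)\ge-\int_{t_0}^{t_1}d\theta/A$ for $|x|\le r(t_1)$. ∎

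### 4.2 A Harnack inequality

Let $k>d-1$. Call $[s,t]$ a **$k$-rise** of $\xi$ if there is a continuous function $r$ on $[s,t]$, positive on $(s,t]$, such that $r(s)=0$, $r(t)=\ell$ and
$$r(\theta)+k\int_s^\theta\frac{d\theta'}{r(\theta')}=\xi(\theta)-\xi(s),\qquad s\le\theta\le t.\tag{13}$$

**Lemma 8.** *Let $[s,t]$ be a $k$-rise of $\xi$ on which $\xi$ is $\frac13$-Hölder with constant $K$. Put $\varepsilon=k-(d-1)$. Every solution of (10) satisfies*
$$\min u(t)\ge\max u(s)-\frac{\pi K}\varepsilon(t-s)^{1/3},\qquad\operatorname{osc}u(t)\le\Big(1+\frac\pi\varepsilon\Big)K(t-s)^{1/3}.$$

*Proof.* Set $A(\theta)=\frac{2\varepsilon}\pi\int_s^\theta d\theta'/r(\theta')$. By (13), condition (11) holds on $[t_0,t]$ for every $t_0\in(s,t)$. Also by (13), $r(\theta)\le K(\theta-s)^{1/3}$. Hence
$$A(\theta)\ge\frac{3\varepsilon}{\pi K}(\theta-s)^{2/3},\qquad\int_s^t\frac{d\theta}{A(\theta)}\le\frac{\pi K}\varepsilon(t-s)^{1/3}.$$

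Apply Lemma 7 on $[t_0,t]$, with $x_0$ a maximum point of $u(\cdot,s)$. The closed ball of radius $r(t)=\ell$ covers the torus. As $t_0\downarrow s$, both $r(t_0)$ and $\rho(t_0)$ tend to $0$, so continuity of $u$ gives the first inequality.

Comparison with a spatially constant solution gives $\max u(t)\le\max u(s)+\xi(t)-\xi(s)$. The second inequality follows. ∎

### 4.3 Brownian paths have rises

We use a classical fact; see [GY]. A Bessel process of dimension $n\in[1,2)$ started at $y>0$ first hits zero at a time distributed as $y^2/(2\Gamma_{1-n/2})$. Here $\Gamma_b$ is a standard Gamma variable with shape $b$.

Let $\xi=\sigma B$ and fix $t>0$. The process $W(\theta)=B(t-\theta)-B(t)$ is a Brownian motion on $[0,t]$. Continue it independently beyond $t$. For $0\le k<\sigma^2/2$, solve
$$Y(\theta)=\ell+k\int_0^\theta\frac{d\theta'}{Y(\theta')}+\sigma W(\theta)\tag{14}$$
up to the first zero $\zeta_k$ of $Y$. The event $\{\zeta_k\le t\}$ depends only on $B|_{[0,t]}$.

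**Lemma 9.** *Fix $t>0$.*

1. *If $d-1<k<\sigma^2/2$, the event $\{\zeta_k\le t\}$ has positive probability. On it, $[t-\zeta_k,t]$ is a $k$-rise of $\xi$.*
2. *Let $d=1$. Almost surely on the event $\{\xi(t)-\min_{[0,t]}\xi\ge\frac12\}$, there are $k>0$ and $s\in[0,t)$ such that $[s,t]$ is a $k$-rise of $\xi$.*

*Proof.* The process $Y/\sigma$ is a Bessel process of dimension $1+2k/\sigma^2<2$. Hence
$$\zeta_k\overset{\text{law}}=\frac{\ell^2}{2\sigma^2\,\Gamma_{1/2-k/\sigma^2}},\tag{15}$$
and in particular $\mathbb P(\zeta_k\le t)>0$. On this event put $s=t-\zeta_k$ and $r(\theta)=Y(t-\theta)$. Subtracting (14) at time $t-\theta$ from (14) at time $\zeta_k$ gives (13). This proves part 1.

For $d=1$ we have $\ell=\frac12$, and the event in part 2 is $\{\zeta_0\le t\}$. Since $Y\ge\ell+\sigma W$, we have $\zeta_k\ge\zeta_0$. By (15),
$$\mathbb P(\zeta_0\le t<\zeta_k)=\mathbb P(\zeta_0\le t)-\mathbb P(\zeta_k\le t)\longrightarrow0\qquad(k\downarrow0).$$
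So almost surely on $\{\zeta_0\le t\}$ we have $\zeta_k\le t$ for some rational $k\in(0,\sigma^2/2)$. Now apply part 1. ∎

### 4.4 Proof of Theorem 1

Fix $k\in(d-1,\sigma^2/2)$ and take $t=1$ in Lemma 9. Let $E_1$ be the event that $\zeta_k\le1$ and that $\xi$ is $\frac13$-Hölder on $[0,1]$ with constant $K$. For $K=K(d,\sigma)$ large, $p_0:=\mathbb P(E_1)>0$.

Define $E_n$ in the same way from the increments of $B$ on $[n-1,n]$. These events are independent, so $N=\min\{n:E_n\text{ occurs}\}$ satisfies $\mathbb P(N>n)=(1-p_0)^n$. By Lemma 8, for every $u_0$,
$$\operatorname{osc}u(N)\le M:=\Big(1+\frac\pi{k-d+1}\Big)K .$$

Set $T_*=N+2M+2+\log(1+dM)$, which has an exponential tail. Restarting at time $N$, estimate (7) gives
$$\|\partial_ju(t)\|_\infty\le d^{-1}e^{-4\pi^2(t-T_*)}\qquad(t\ge T_*,\ j=1,\dots,d).$$
This implies the gradient bound. It also gives $\operatorname{osc}u(T_*)\le\frac12$, so $\tau\le T_*$. ∎

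### 4.5 Proof of Theorem 2

*After $\Theta$.* At time $\Theta$, the path $\xi=\sigma B$ is at its running maximum or minimum. By the strong Markov property, almost surely its range over $[0,t]$ exceeds $\frac12$ for every $t>\Theta$. Also, almost surely, the conclusion of Lemma 9(2) holds at all rational times, for both $\xi$ and $-\xi$.

Fix such a path and $t>\Theta$. There are $0\le s'<t'<t$, with $t'$ rational, such that $|\xi(t')-\xi(s')|>\frac12$. Hence $\xi$ or $-\xi$ has a $k$-rise ending at $t'$, for some $k>0$. Lemma 8, applied to $u$ or to $-u$, bounds $\operatorname{osc}u(t')$ independently of $u_0$. Restarting at $t'$, estimate (6) bounds $\|u_x(t)\|_\infty$ independently of $u_0$.

*Before $\Theta$.* Let $t<\Theta$, and put $m_-=-\min_{[0,t]}\xi$ and $m_+=\max_{[0,t]}\xi$. Choose $\eta>0$ with $m_-+m_++(2+\pi)\eta<\frac12$. Then the arcs
$$\{|x|\le m_-+(1+\tfrac\pi2)\eta\},\qquad\{|x-\tfrac12|\le m_++(1+\tfrac\pi2)\eta\}$$
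are disjoint in $\mathbb T$. Take a continuous $u_0$ equal to $R$ on the first arc and to $-R$ on the second.

Lemma 7 with $A\equiv\eta$ and $r=m_-+\eta+\xi$ gives $u(0,t)\ge R-\frac12-t/\eta$. Applied to $-u$ with $r=m_++\eta-\xi$, it gives $-u(\frac12,t)\ge R-\frac12-t/\eta$. Let $R\to\infty$. ∎

## 5. Decay in every dimension

We return to (2) and assume (G). Subtracting $F(0,0)t+\sum_iH_i(0)B^i(t)$ from $u$ changes neither its oscillation nor its gradient. So we may assume $F(0,0)=0$ and $H_i(0)=0$. Constants are then solutions, and for every path $\xi$,
$$\min u_0\le u^\xi\le\max u_0.\tag{16}$$
Define
$$L(v)=\sup_p\{v\cdot p-H(p)\}\in[0,\infty],\qquad\kappa(\lambda)=\lambda\sup_{|v|\le\ell/\lambda}L(v).$$

### 5.1 Shifting the path

Fix $T>0$ and put $h(t)=t\nu/T$.

**Lemma 10.** *For every continuous path $\xi$, every $\lambda>0$ and all $x,v\in\mathbb R^d$,*
$$u^{\xi+\lambda h}(x,T)\ge u^\xi(x+\lambda v,T)-\lambda L(v).$$

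*Proof.* We may assume that $L(v)<\infty$ and that $\xi$ is $C^1$. The function
$$w(x,t)=u^\xi\Big(x+\frac{\lambda t}Tv,\,t\Big)-\frac{\lambda t}TL(v)$$
has initial value $u_0$. In the viscosity sense it solves
$$w_t=F(Dw,D^2w)+\sum_iH_i(Dw)\dot\xi^i+\frac\lambda T\big(v\cdot Dw-L(v)\big).$$
Since $v\cdot p-L(v)\le H(p)=\sum_i\nu_iH_i(p)$, it is a subsolution of the equation driven by $\xi+\lambda h$. Comparison gives the claim. ∎

**Proposition 11.** *For all $u_0\in C(\mathbb T^d)$ and $\lambda,T>0$,*
$$\mathbb E\operatorname{osc}u(T)\le\kappa(\lambda)+\frac\lambda{\sqrt{2\pi T}}\operatorname{osc}u_0,\tag{17}$$
$$\alpha\,\mathbb E\|Du(T)\|_{L^q}^q\le\beta+\frac{\operatorname{osc}u_0}{\sqrt{2\pi T}}.\tag{18}$$

*Proof.* The variable $V=\nu\cdot B(T)$ has law $\mathcal N(0,T)$ and is independent of the path $B-Vh$ on $[0,T]$. Replacing $B$ by $B+\lambda h$ replaces $V$ by $V+\lambda$ and leaves $B-Vh$ unchanged. The total variation distance between $\mathcal N(0,T)$ and $\mathcal N(\lambda,T)$ is
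$$\mathbb P(|V|\le\lambda/2)\le\frac\lambda{\sqrt{2\pi T}}.$$
So for any measurable functional $\Psi$ of the path on $[0,T]$ with values in $[\min u_0,\max u_0]$,
$$\mathbb E\Psi(B+\lambda h)-\mathbb E\Psi(B)\le\frac\lambda{\sqrt{2\pi T}}\operatorname{osc}u_0.\tag{19}$$

Every point lies within distance $\ell$ of a maximum point of $u^B(\cdot,T)$. Lemma 10 therefore gives
$$\max u^B(T)\le\kappa(\lambda)+\min u^{B+\lambda h}(T).$$
Subtract $\min u^B(T)$ and take expectations. By (16), we may apply (19) to $\Psi(\xi)=\min u^\xi(T)$. This proves (17).

For (18), suppose first that $u_0$ is Lipschitz, so that $u^B(\cdot,T)$ is Lipschitz too. Put
$$\Delta_\lambda(x)=\frac{u^{B+\lambda h}(x,T)-u^B(x,T)}\lambda .$$
By (19), $\mathbb E\Delta_\lambda(x)\le\operatorname{osc}(u_0)/\sqrt{2\pi T}$. Lemma 10 with $v=0$ gives $\Delta_\lambda\ge-L(0)\ge-\beta$. At each point where $u^B(\cdot,T)$ is differentiable, Lemma 10 gives
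$$\liminf_{\lambda\downarrow0}\Delta_\lambda(x)\ge\sup_v\{v\cdot Du(x,T)-L(v)\}\ge\alpha|Du(x,T)|^q-\beta .$$
The last step holds because $\alpha|p|^q-\beta$ is a convex minorant of $H$. Fatou's lemma now gives (18).

For continuous $u_0$, approximate it uniformly by Lipschitz functions. The solutions converge uniformly, and $\|Du\|_{L^q}$ is lower semicontinuous under uniform convergence. A second use of Fatou's lemma finishes the proof. ∎

Let $(\mathcal F_t)$ be the Brownian filtration. Restart the solution at time $t$ and take $T=4\lambda^2$ in (17). By independence of increments,
$$\mathbb E\big[\operatorname{osc}u(t+4\lambda^2)\,\big|\,\mathcal F_t\big]\le\kappa(\lambda)+\tfrac14\operatorname{osc}u(t).\tag{20}$$

### 5.2 Proof of Theorem 3

Under (G) with $q=1$, we have $L(v)\le\beta$ for $|v|\le\alpha$. In the general case take $\lambda=\ell/\alpha$ and $K=\max(2,4\ell\beta/\alpha)$.

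If $H_1=\sigma\langle p\rangle$, take $\nu=(1,0,\dots,0)$. Then
$$L(v)=\sigma-\sqrt{\sigma^2-|v|^2}\le|v|^2/\sigma\qquad\text{for }|v|\le\sigma.$$
In this case take $\lambda=d/(2\sigma)$ and $K=2$, and note that $\ell/\lambda=\sigma/\sqrt d$.

In both cases $\kappa(\lambda)\le K/4$. Put $T_0=4\lambda^2$ and $M_n=\operatorname{osc}u(nT_0)$. By (20),
$$\mathbb E[M_{n+1}\mid\mathcal F_{nT_0}]\le\tfrac12M_n\qquad\text{on }\{M_n>K\}.$$
Since $M_n$ is nonincreasing,
$$\mathbb E\big[M_{n+1}\mathbf 1_{\{M_{n+1}>K\}}\big]\le\mathbb E\big[M_{n+1}\mathbf 1_{\{M_n>K\}}\big]\le\tfrac12\,\mathbb E\big[M_n\mathbf 1_{\{M_n>K\}}\big].$$
As $K\ge2$, it follows that $\mathbb P(M_n>K)\le2^{-n-1}\operatorname{osc}u_0$. Taking $n=\lfloor t/T_0\rfloor$,
$$\mathbb P(\operatorname{osc}u(t)>K)\le\operatorname{osc}(u_0)\,2^{-t/T_0}.\tag{21}$$

When $H_1=\sigma\langle p\rangle$, we have $K=2$ and $T_0=d^2/\sigma^2$, so (21) is (4).

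In general, (7) shows that an oscillation of at most $K$ falls to at most $2$ within a deterministic time $t_K$ depending only on $K$ and $d$. Hence $\mathbb P(\tau>t+t_K)$ is bounded by the right side of (21). Times less than $t_K$ are covered by enlarging $C$, since $\tau=0$ when $\operatorname{osc}u_0\le2$.

Finally, (5) follows from (7), restarted at $\tau$ with $M=\min(2,\operatorname{osc}u_0)$. ∎

### 5.3 Proof of Theorem 4

We may assume that $u_0$ is not constant. The function $\omega(t)=\mathbb E\operatorname{osc}u(t)$ is nonincreasing. Put $M_\beta=8\ell(\beta/\alpha)^{1/q}$.

Given $M>0$ with $M\ge M_\beta$, set $P=M/(8\ell)$ and $\lambda=\ell/(\alpha P^{q-1})$. For $|v|\le\ell/\lambda=\alpha P^{q-1}$, treating $|p|\le P$ and $|p|>P$ separately gives
$$L(v)\le\beta+\alpha P^q\le2\alpha P^q .$$
Hence $\kappa(\lambda)\le2\ell P=M/4$. By (20),
$$\omega(t)\le M\ \Longrightarrow\ \omega(t+T(M))\le\frac M2,\qquad\text{where }T(M)=\frac d{\alpha^2}\Big(\frac{8\ell}M\Big)^{2(q-1)}.\tag{22}$$

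If $q=1$, induction on (22) gives
$$\omega(nd/\alpha^2)\le\max\big(M_\beta,\,2^{-n}\operatorname{osc}u_0\big).$$

If $q>1$, choose $n$ with $2^nM\ge\operatorname{osc}u_0$ and apply (22) successively to $2^nM,\dots,2M$. This gives $\omega(t)\le M$ as soon as
$$t\ge\sum_{j\ge1}T(2^jM)=C(d,q)\,\alpha^{-2}M^{-2(q-1)}.$$

In both cases we conclude that $\omega(t)\le C\Lambda(t)$.

Finally, apply (18) on $[t/2,t]$ to get
$$\mathbb E\|Du(t)\|_{L^q}^q\le\frac\beta\alpha+\frac{\omega(t/2)}{\sqrt{\pi\alpha^2t}} .$$
If $q>1$, then $\beta/\alpha\le\Lambda(t)^q$, $(\alpha^2t)^{-1/2}\le\Lambda(t)^{q-1}$ and $\omega(t/2)\le C\Lambda(t)$. So the right side is at most $C\Lambda(t)^q$. If $q=1$ and $\alpha^2t\ge1$, it is at most $C\Lambda(t)$ after halving $c$. ∎
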